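\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}{{\bf v}}
\newcommand{\bta}{{\bm\theta}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title[Exponentially Many Modes in Gaussian Mixtures]{Moment Expansions and Exponentially Many Modes in Gaussian Mixtures with Equal Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a mixture of $K$ Gaussians with equal weights and identity covariance can have $e^{cK}$ modes. The best lower bound previously known to us is $K^{1.26\ldots}$, which left open whether the number of modes is polynomial in $K$. At each of our modes the curvature of the log density is bounded away from zero, uniformly in $K$. For such modes we prove an upper bound $e^{CK}$, so their maximal number is $e^{\Theta(K)}$. We also give explicit mixtures with $2^{\sqrt{K/2}}$ modes, and show that the number of modes can be superlinear in $K$ in the fixed dimension eight. The constructions use the moment expansion of the low signal-to-noise likelihood as a design tool: we choose moment tensors that produce a rough landscape and realize them with few centers.
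\end{abstract}

\maketitle

\section{Introduction}
The modes of a Gaussian mixture play a role in several areas. In statistics, the modes of a Gaussian kernel density estimate are read as clusters, and the mean shift algorithm is designed to find them. In machine learning, they are the memories of a modern Hopfield network \cite{Ram21}. In both cases all components share one covariance matrix, and one would like the number of modes to be comparable to the number $K$ of components. How many modes such a mixture can have is a basic question with a very incomplete answer.

On the line there are at most $K$ modes \cite{Sil81,CW03a}. Carreira-Perpi\~n\'an and Williams conjectured the same bound in every dimension \cite{CW03a}. Duistermaat observed that three Gaussians at the vertices of an equilateral triangle can have four modes, see \cite{CW03b}. Edelsbrunner, Fasy and Rote \cite{EFR13} analyzed the regular simplex, which has exponentially many critical points but at most $K+1$ modes. By taking products of triangles in growing dimension they obtained $K^{\log_34}=K^{1.26\ldots}$ modes. We know of no better lower bound for equal covariances.

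More is known when the covariances may differ. Two components in $\R^d$ can then have $d+1$ modes \cite{RR12}. Am\'endola, Engstr\"om and Haase \cite{AEH20} obtain $\binom Kd+K$ modes for $K\ge d\ge2$ by crossing very flat components, a mechanism that equal covariances rule out. They also bound the number of nondegenerate critical points by $2^{d+\binom K2}(5+3d)^K$. For equal covariances one may take $d<K$, so this bound is $2^{O(K^2)}$. Finiteness of the set of all local maxima is the subject of the recent paper \cite{Wan26}. These results do not decide whether the number of modes of an equal covariance mixture is polynomial in $K$.

In this paper, we settle this question by showing that the number of modes can be exponential. The mixtures have equal weights, so they are kernel density estimates. Their modes have curvature, and mutual distances, bounded below by absolute constants. Among modes with either property, exponential growth is the largest possible.

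Our starting point is the work of Katsevich and Bandeira \cite{KB23} on parameter estimation at low signal-to-noise ratio (SNR). They write the likelihood ratio of a mixture as an average of exponentials with a complex Gaussian argument, and expand it in powers of the signal. The landscape then splits into orders, and order $k$ is governed by the $k$th moment tensor through its squared norm divided by $k!$. (The same series appears in the divergence bounds of \cite{BNR20}.) They use the expansion to analyze a given likelihood. We use it in the opposite direction, to build a density with prescribed behavior. When the centers have nearly the moments of a standard Gaussian, the leading terms of the log density cancel, and the landscape is determined by small deviations of the moment tensors, which we can choose.

For the exponential bound we choose the deviations at random and count modes with the Kac--Rice formula. This method comes from the study of spin glasses \cite{Fyo04,ABC13,AB13}. Its use for functions of $\Gamma^Tu$, with $\Gamma$ a Gaussian matrix and $u$ on a sphere, follows \cite{GM17,MBB20}. The additional difficulty here is that no constraint holds $u$ on a sphere, so the radial direction must be stable as well. We achieve this by concentrating the moment expansion around two different orders.

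\subsection*{Paper Organization}
Section~\ref{sec:main} states the results and reduces the lower bound to a key lemma. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:examples} contains the explicit constructions. The key lemma is proved in Section~\ref{sec:count}, with two standard probabilistic tools supplied in the appendix.

\subsection*{Notation}
We write $g$ for the standard normal density and $Z,Z'$ for independent standard normal vectors. The norm $\|\cdot\|$ is Euclidean on vectors and entrywise Euclidean on matrices and tensors, and $\|\cdot\|_{\op}$ is the operator norm. The moment tensors of a random vector $\bv$ are $T_k(\bv)=\E[\bv^{\otimes k}]$.

\section{Model Description and Main Theorems}\label{sec:main}
After a linear change of variables, a mixture with equal covariances has density
\begin{equation}\label{mixture}
q(x)=\sum_{a=1}^K\alpha_a\,g(x-\mu_a),\qquad \mu_a\in\R^d,\quad \alpha_a>0,\quad \sum_a\alpha_a=1.
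\end{equation}
We call it \emph{uniform} if all $\alpha_a$ are equal. The posterior weights at $x$ are $\pi_a(x)=\alpha_ag(x-\mu_a)/q(x)$. Differentiation gives
\begin{equation}\label{derivs}
\nabla\log q(x)=\E_{\pi(x)}[\mu]-x,\qquad \nabla^2\log q(x)=\mathrm{Cov}_{\pi(x)}(\mu)-I.
\end{equation}

\begin{defn}
A \textbf{mode} of $q$ is a critical point at which the Hessian is negative definite. For $0<\gamma\le1$, a mode $x$ is \textbf{$\gamma$-sharp} if $\nabla^2\log q(x)\preceq-\gamma I$.
\end{defn}

We will twice use the following \emph{padding} argument. Adding components very far away changes $\log q$, up to an additive constant, arbitrarily little in $C^2$ on any bounded set. Any finite set of $\gamma$-sharp modes therefore persists as a set of $(\gamma/2)$-sharp modes. Appending zero coordinates to all centers also preserves modes and their sharpness.

\subsection{Main results}
\begin{thm}\label{main}
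\begin{enumerate}[(a)]
\item There are absolute constants $c,\gamma_0>0$ such that, for every sufficiently large $K$, some uniform mixture of $K$ components in $\R^K$ has at least $e^{cK}$ modes that are $\gamma_0$-sharp.
\item In any dimension and for any weights, the mixture \eqref{mixture} has at most $(6/\sqrt\gamma)^K$ modes that are $\gamma$-sharp.
\end{enumerate}
\end{thm}

The mixture in (a) is random. The next theorem gives explicit mixtures, and shows that growing dimension is not needed for superlinear growth.

\begin{thm}\label{explicit}
\begin{enumerate}[(a)]
\item If $d\geq 8$ is a power of two, there is a uniform mixture of $K=2d^2$ components in $\R^d$ with at least $2^d=2^{\sqrt{K/2}}$ modes.
\item Let $d\ge8$ be a multiple of four. There is $c_d>0$ such that, for every sufficiently large $K$, some uniform mixture of $K$ components in $\R^d$ has at least $c_dK^{2d/(d+4)}$ modes.
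\end{enumerate}
\end{thm}

For instance, $512$ components in $\R^{16}$ can produce $65536$ modes, and in $\R^8$ the number of modes can grow like $K^{4/3}$.

\medskip
\noindent\textbf{Discussion.}
For each fixed $\gamma\le\gamma_0$, Theorem~\ref{main} identifies the maximal number of $\gamma$-sharp modes as $e^{\Theta(K)}$. By Section~\ref{sec:upper}, the same holds for modes at mutual distance at least $\delta$, for each small fixed $\delta$. If arbitrarily flat and arbitrarily close modes are counted, a gap remains between $e^{cK}$ and the bound $2^{O(K^2)}$ of \cite{AEH20}. We do not close that gap. Our constants $c$ and $\gamma_0$ are extremely small, and we have not tried to improve them.

\medskip
Theorem~\ref{main}(a) rests on the following key lemma, in which the weights need not be equal.

\begin{lemma}\label{key}
For every $A>0$ there are an integer $C$ and $\gamma\in(0,\frac12]$ such that the following holds for all large $d$. There exist $\mu_1,\dots,\mu_{Cd}\in\R^d$ with $\|\mu_a\|^2<2d$ for which the mixture
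\begin{equation}\label{lse}
q(x)\propto e^{-\|x\|^2/2}\sum_{a=1}^{Cd}e^{\la\mu_a,x\ra}
\end{equation}
has at least $e^{Ad}$ modes $x$ that are $\gamma$-sharp and satisfy $\max_a\pi_a(x)\le1/(4d)$.
\end{lemma}

Note that \eqref{lse} is the mixture \eqref{mixture} with $\alpha_a\propto e^{\|\mu_a\|^2/2}$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Apply the lemma with $A=1$ and $d=\lfloor K/(2C)\rfloor$. Put $t_a=(2d-\|\mu_a\|^2)^{1/2}$ and consider the $2Cd$ centers $(\mu_a,\pm t_ae_a)\in\R^d\times\R^{Cd}$. They all have the same norm, so their uniform mixture is
\[
\tilde q(x,y)\propto e^{-(\|x\|^2+\|y\|^2)/2}\sum_ae^{\la\mu_a,x\ra}\cosh(t_ay_a).
\]
Let $x$ be one of the modes in the lemma. Since $\tilde q$ is even in each $y_a$, the point $(x,0)$ is critical, and the Hessian of $\log\tilde q$ there is block diagonal. Its blocks are $\nabla^2\log q(x)\preceq-\gamma I$ and $\mathrm{diag}(\pi_a(x)t_a^2-1)\preceq-\frac12I$. Thus $\tilde q$ has at least $e^d$ modes that are $\gamma$-sharp. Padding brings the number of components and the dimension up to $K$.
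\end{proof}

\section{Modes As Fixed Points of Mean Shift}\label{sec:upper}
By \eqref{derivs}, the critical points of $q$ are the fixed points of the mean shift map $x\mapsto\E_{\pi(x)}[\mu]$, whose Jacobian is the posterior covariance. A fixed point is a $\gamma$-sharp mode exactly when this Jacobian has norm at most $1-\gamma$. We first show that two such fixed points cannot be close.

\begin{prop}\label{sep}
Distinct $\gamma$-sharp modes are at distance at least $\sqrt{2\gamma}$.
\end{prop}
\begin{proof}
Translate so that the modes are $0$ and $\delta u$, with $\|u\|=1$ and $\delta>0$. Let $M(t)=\sum_a\pi_a(0)e^{t\la\mu_a,u\ra}$, so that $\pi_a(tu)=\pi_a(0)e^{t\la\mu_a,u\ra}/M(t)$. By \eqref{derivs},
\[
M'(0)=0,\quad M''(0)\le1-\gamma,\quad M'(\delta)=\delta M(\delta),\quad M''(\delta)\le(1-\gamma+\delta^2)M(\delta).
\]
Both $M$ and $M''$ are convex. Hence $M(\delta)\ge M(0)=1$, and
\[
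\delta M(\delta)=\int_0^\delta M''(t)\,dt\le\frac\delta2\big(M''(0)+M''(\delta)\big)\le\delta M(\delta)\Big(1-\gamma+\frac{\delta^2}2\Big).
\]
This gives $\delta^2\ge2\gamma$.
\end{proof}

\begin{prop}\label{pack}
A set of modes with mutual distances at least $\delta$ has at most $(3+4/\delta)^K$ elements.
\end{prop}
\begin{proof}
Let $x,x'$ be modes at distance $D\ge\delta$, with posterior weights $\pi,\pi'$. Put $\zeta_a=\la\mu_a-\frac12(x+x'),\,x'-x\ra/D$. Under $\pi$ and $\pi'$, the variable $\zeta$ has mean $-D/2$ and $D/2$ respectively, and variance at most one. By Cauchy--Schwarz,
\[
D=\sum_a(\pi_a'-\pi_a)\zeta_a\le\|\sqrt{\pi'}-\sqrt\pi\|\Big(2\sum_a(\pi_a+\pi'_a)\zeta_a^2\Big)^{1/2}\le\|\sqrt{\pi'}-\sqrt\pi\|\,(2+D).
\]
So the unit vectors $\sqrt\pi\in\R^K$ attached to the modes are $\epsilon$-separated, with $\epsilon=\delta/(2+\delta)$. Comparing volumes, there are at most $(1+2/\epsilon)^K$ of them.
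\end{proof}

Taking $\delta=\sqrt{2\gamma}$ proves Theorem~\ref{main}(b), since $3+4/\sqrt{2\gamma}\le6/\sqrt\gamma$.

\section{Explicit Examples and Implications}\label{sec:examples}
Both parts of Theorem~\ref{explicit} come from the moment-cumulant expansion of \cite{KB23}, stopped at order four. Let $\bta$ be uniform on a list of $K$ vectors of equal norm, and suppose that $\bta\stackrel d=-\bta$ and $T_2(\bta)=I$. Let $q_\epsilon$ be the uniform mixture whose centers are these vectors multiplied by $\sqrt{1+\epsilon}$. Then
\[
\log\frac{q_\epsilon(x)}{q_\epsilon(0)}=\log\E\,e^{\sqrt{1+\epsilon}\,\la\bta,x\ra}-\frac{\|x\|^2}2 .
\]
The odd cumulants vanish and the quadratic terms nearly cancel. As $\epsilon\downarrow0$ we get
\begin{equation}\label{quartic}
\frac1{\epsilon^{2}}\log\frac{q_\epsilon(\sqrt\epsilon\,y)}{q_\epsilon(0)}\longrightarrow Q(y)=\frac{\|y\|^2}2+\frac{\la T_4(\bta),y^{\otimes4}\ra-3\|y\|^4}{24}
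\end{equation}
in $C^2$ on compact sets. Thus nondegenerate local maxima of $Q$ give distinct modes of $q_\epsilon$ for small $\epsilon$. Since $Q$ depends only on $T_4$, few centers are needed.

\subsection{Four-wise independent signs}
We use the classical sample space built from BCH codes, see \cite{ABI86}. Index the coordinates by the field $\mathbb F_d$, let $\mathrm{Tr}:\mathbb F_d\to\mathbb F_2$ be the trace, and set
\[
\bta_\omega=(-1)^{c_0+\mathrm{Tr}(c_1\omega+c_2\omega^3)},\qquad(c_0,c_1,c_2)\text{ uniform on }\mathbb F_2\times\mathbb F_d^2.
\]
No nonempty set of at most four of the vectors $(1,\omega,\omega^3)$ sums to zero. This is clear for sets of size one, two or three. If four distinct elements have sum zero, then $\sum_i\omega_i^3=(\omega_1+\omega_2)(\omega_1+\omega_3)(\omega_2+\omega_3)\ne0$.

Hence $\bta$ has the same first four moment tensors as a vector of independent signs. It is symmetric because of $c_0$. We obtain
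\[
Q(y)=\sum_\omega\Big(\frac{y_\omega^2}2-\frac{y_\omega^4}{12}\Big),
\]
which has nondegenerate maxima at the $2^d$ points of $\{\pm\sqrt3\}^d$. This proves Theorem~\ref{explicit}(a).

\subsection{Unions of discrete tori}
Write $d=2M$ with $M=2P-2$ and $P\ge3$, and identify $\R^d$ with $\mathbb C^M$. Let $N\ge6$ be even. To draw $\bta$, choose $P$ of the $M$ coordinates uniformly at random. Fill them with independent uniform $N$th roots of unity multiplied by $\sqrt{2M/P}$, and set the others to zero. This gives $\binom MPN^P$ centers of equal norm, and $\bta$ is symmetric with $T_2(\bta)=I$.

In the variables $t_i=|y_i|^2$,
\[
\la T_4(\bta),y^{\otimes4}\ra=\frac{3M}{2P}\sum_it_i^2+\frac{3M(P-1)}{P(M-1)}\sum_{i\ne j}t_it_j .
\]
Therefore $Q=\frac12\sum_it_i-\frac{\beta_1}{24}\sum_it_i^2-\frac{\beta_2}{24}(\sum_it_i)^2$, where
\[
\beta_1=\frac{3M}P\Big(\frac{P-1}{M-1}-\frac12\Big)>0,\qquad\beta_2=\frac{3(M-P)}{P(M-1)}>0.
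\]
This is strictly concave in $t$, with maximum at $t_i=6/(\beta_1+M\beta_2)$. By \eqref{quartic}, for small $\epsilon$ the restriction of $q_\epsilon$ to $\R^M\subset\mathbb C^M$ has a nondegenerate local maximum $x$ with positive coordinates.

It remains to check the angular directions. In polar coordinates $(\rho_i,\phi_i)$, the density is even in each $\phi_i$. So $x$ is a critical point, and all mixed second derivatives involving an angle vanish there. With the other variables fixed, $q_\epsilon$ depends on $\phi_i$ as an increasing affine function of
\[
\frac1N\sum_{l=1}^Ne^{\kappa\cos(\phi_i-2\pi l/N)}=\sum_{j\in N\mathbb Z}I_j(\kappa)\cos(j\phi_i)
\]
for some $\kappa>0$. The modified Bessel coefficients $I_j(\kappa)$ are positive, so the second derivative at $\phi_i=0$ is negative. Thus $x$ is a mode.

Multiplying the coordinates of $x$ by $N$th roots of unity yields $N^M$ distinct modes. Given $K$, take the largest even $N$ with $\binom MPN^P\le K$ and pad. Since $M/P=2d/(d+4)$, this proves Theorem~\ref{explicit}(b).

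\subsection{Mean shift and associative memory}
Every mode is an attracting fixed point of mean shift. Theorem~\ref{main} therefore shows that mean shift on $K$ data points can have $e^{cK}$ attractors, each with a local contraction rate independent of $K$. Before padding, our centers lie on a sphere. The mean shift map is then $x\mapsto\sum_a\mathrm{softmax}(\la\mu_\cdot,x\ra)_a\,\mu_a$, the retrieval rule of \cite{Ram21}. So, for infinitely many $K$, a network that stores $K$ patterns of equal norm can have exponentially many stable spurious memories.

\section{Counting the Modes of a Random Mixture}\label{sec:count}
We now prove Lemma~\ref{key}. The centers will be the images of one fixed finite configuration under independent Gaussian matrices.

In Section~\ref{sec:design} we choose the configuration using its moment expansion. In Section~\ref{sec:radial} we show that, with probability at least $e^{-C_0d}$, the density has a strong local maximum along a given ray. Here $C_0$ is an absolute constant. In Section~\ref{sec:hessian} we show that such a point, when it is critical, is likely to be a mode. In Section~\ref{sec:final} the Kac--Rice formula contributes a factor $p^{(d-1)/2}$, where $p$ is a parameter of the configuration. Taking $p$ large outweighs $e^{-C_0d}$.

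\subsection{Choice of Moment Tensors}\label{sec:design}
Let $\bv$ be uniform on vectors $v_1,\dots,v_m\in\R^\ell$ with $\|v_i\|^2=s$. For $r\in\R$, $z\in\R^\ell$ and $h=0,1,2$, define
\[
\Phi_h(r,z)=\E_{\bv,Z'}\big[\bv^{\otimes h}e^{r\,\bv^T(z+iZ')}\big]=\E_\bv\big[\bv^{\otimes h}e^{r\la\bv,z\ra-sr^2/2}\big].
\]
Thus $\Phi_0(r,\cdot)$ is the likelihood ratio of $r\bv+Z$ against $Z$, in the complex form used in \cite{KB23}. Let $\bv'$ be an independent copy of $\bv$ and put
\[
\xi(t)=\E\,e^{t\la\bv,\bv'\ra}=\sum_{k\ge0}\frac{\|T_k(\bv)\|^2}{k!}\,t^k.
\]
A Gaussian integration gives
\begin{equation}\label{cov}
\E\,\Phi_0(r,Z)=1,\qquad\E\,\la\Phi_h(r,Z),\Phi_h(r',Z)\ra=\xi^{(h)}(rr').
\end{equation}

We will need to control the two radial derivatives
\[
\psi_1=\partial_r\Phi_0(1,\cdot),\qquad\psi_2=\partial_r^2\Phi_0(1,\cdot)
\]
separately. If the series for $\xi(1)$ were concentrated around a single order, these functions would be almost proportional. We therefore concentrate it around two orders, $p$ and $2p$. Take
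\[
p=\log m,\qquad \ell=m+1,\qquad v_i=\sqrt p\,(e_i+e_{m+1}),\qquad s=2p,\qquad b=p\sqrt m.
\]

\begin{lemma}\label{design}
For all large $m$,
\begin{equation}\label{norms}
\E\|\Phi_1(1,Z)\|^2\le\frac{3b^2}p,\quad\E\|\Phi_2(1,Z)\|^2\le5b^2,\quad\E\|\partial_r\Phi_1(1,Z)\|^2\le10pb^2 .
\end{equation}
Moreover, some $\varphi\in\mathrm{span}(\psi_1,\psi_2)$ satisfies, under the standard normal law,
\begin{equation}\label{phi}
\E\varphi=0,\qquad\E\varphi\psi_1=b,\qquad\E\varphi\psi_2=-pb,\qquad\E\varphi^2\le11.
\end{equation}
\end{lemma}
\begin{proof}
We have $\xi(t)=(1-\frac1m)e^{pt}+\frac1me^{2pt}$, so
\[
\xi_k:=\xi^{(k)}(1)=mp^k\big(1+2^k-\tfrac1m\big).
\]
By \eqref{cov}, the three expectations in \eqref{norms} equal $\xi_1$, $\xi_2$ and $\xi_2+\xi_3$. This proves \eqref{norms} for $p\ge5$.

Differentiating \eqref{cov} also gives $\E\psi_1=\E\psi_2=0$ and
\[
\E\psi_1^2=\xi_1+\xi_2,\qquad\E\psi_1\psi_2=2\xi_2+\xi_3,\qquad\E\psi_2^2=2\xi_2+4\xi_3+\xi_4 .
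\]
Hence the Gram matrix $\Sigma$ of the pair $(\psi_1/b,\ \psi_2/(pb))$ tends to the invertible matrix $\left(\begin{smallmatrix}5&9\\9&17\end{smallmatrix}\right)$ as $m\to\infty$. Let $\varphi$ be the element of the span whose inner products with this pair are $1$ and $-1$. Then
\[
\E\varphi^2=(1,-1)\,\Sigma^{-1}(1,-1)^T\longrightarrow\frac{17+18+5}4=10.\qedhere
\]
\end{proof}

Fix $m$ so large that Lemma~\ref{design} holds and
\begin{equation}\label{choicep}
\tfrac12\log p\ge A+480001 .
\end{equation}
We will next choose a small $\eta>0$ with $\eta^{-2}$ an integer, and finally let $d\to\infty$. Constants in $O(\cdot)$ may depend on $m$ but not on $\eta$ or $d$.

\subsection{The Radial Profile}\label{sec:radial}
Put $T=(\log(1/\eta))^{2/3}$. For each fixed $C'$ we have $e^{C'T}=\eta^{-o(1)}$, while $\E[e^{C'\|Z\|};\|Z\|\ge T]$ is smaller than every power of $\eta$. The functions $\varphi$, $\Phi_h$ and their $r$-derivatives grow at most exponentially in $\|z\|$, uniformly in $r\in[\frac12,2]$. For small $\eta$ we may therefore define a probability measure on $\R^\ell$ by
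\[
\nu(dz)\propto\big(1+200\,\eta\,\varphi(z)\big)\,\mathbf 1_{\{\|z\|<T\}}\,g(z)\,dz .
\]
For any fixed family of functions $H$ with a common exponential bound,
\begin{equation}\label{tilt}
\E_\nu H=\E H(Z)+200\,\eta\,\E[\varphi H](Z)+O(\eta^3).
\end{equation}
By \eqref{phi}, for small $\eta$ we also have
\begin{equation}\label{chisq}
\E\Big[\Big(\frac{d\nu}{g\,dz}(Z)\Big)^2\Big]\le1+12\cdot200^2\,\eta^2=1+480000\,\eta^2 .
\end{equation}

Define
\[
\lambda=\frac{\E_\nu\psi_1}{\E_\nu\Phi_0(1,\cdot)}=200\,b\eta+O(\eta^2),\qquad n=\frac d{\eta^2},\qquad L=e^{2\sqrt s\,T}.
\]
Since $L=\eta^{-o(1)}$, we may take $\eta<\frac12$ small enough that
\begin{equation}\label{smalleta}
\lambda\ge190\,b\eta,\qquad sL\le b/\eta,\qquad 8L\eta^2\le m .
\end{equation}

Let $\Gamma=[\Gamma_1,\dots,\Gamma_n]$ be a $d\times n\ell$ standard Gaussian matrix, split into blocks of $\ell$ columns. Our random mixture is, up to scaling,
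\begin{equation}\label{f}
f(x)=e^{-(s+\lambda)\|x\|^2/2}\,\frac1{nm}\sum_{j=1}^n\sum_{i=1}^me^{\la\Gamma_jv_i,\,x\ra}.
\end{equation}
For a unit vector $u$, put $z=(z_1,\dots,z_n)=\Gamma^Tu$, which is standard normal in $\R^{n\ell}$. The restriction of $f$ to the ray through $u$ depends only on $z$:
\[
f(ru)=R_z(r):=e^{-\lambda r^2/2}\,\frac1n\sum_j\Phi_0(r,z_j).
\]

\begin{defn}
Let $J=[1-\eta,1+\eta]$. We let $\mathcal U\subset\R^{n\ell}$ be the open set of those $z$ for which $\max_j\|z_j\|<T$, $R_z'(1-\eta)>0>R'_z(1+\eta)$, and, for all $r\in J$,
\begin{gather}
\tfrac12<R_z(r)<2,\qquad R_z''(r)<-p\lambda,\label{U1}\\
\frac1n\sum_j\|\Phi_1(r,z_j)\|^2<\frac{4b^2}p,\qquad\frac1n\sum_j\|\Phi_2(r,z_j)\|^2<6b^2,\label{U2}\\
\frac1n\sum_j\|(\partial_r-\lambda r)\Phi_1(r,z_j)\|^2<11pb^2.\label{U3}
\end{gather}
\end{defn}

\begin{lemma}\label{probU}
If $\eta$ is small enough, then for all large $d$ a standard normal $z$ satisfies
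\[
\PP(z\in\mathcal U)\ge\tfrac12e^{-480000\,d}.
\]
\end{lemma}
\begin{proof}
We first draw the $z_j$ independently from $\nu$. The mean of $R_z$ is then $\bar R(r)=e^{-\lambda r^2/2}\,\E_\nu\Phi_0(r,\cdot)$. By \eqref{cov} and \eqref{tilt}, the function $\bar R-1$ and its first three derivatives are $O(\eta)$ on $[\frac12,2]$. The choice of $\lambda$ gives $\bar R'(1)=0$. By \eqref{phi} and \eqref{tilt},
\[
\bar R''(1)=\E_\nu\psi_2-\lambda+O(\eta^2)=-(p+1)\lambda+O(\eta^2).
\]
Since $\bar R'''=O(\eta)$, the same estimate holds for $\bar R''$ throughout $J$. So for small $\eta$, the function $\bar R$ satisfies \eqref{U1} and the two endpoint conditions.

As $\eta\to0$, the means of the left sides of \eqref{U2} and \eqref{U3} converge, uniformly on $J$, to the expectations in \eqref{norms}. For small $\eta$ these means also satisfy the required strict inequalities.

Fix such an $\eta$. All summands are continuous on the compact set $J\times\{\|z\|\le T\}$, so the uniform law of large numbers gives $\nu^{\otimes n}(\mathcal U)\to1$. By Cauchy--Schwarz and \eqref{chisq},
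\[
\nu^{\otimes n}(\mathcal U)^2\le\PP(z\in\mathcal U)\,(1+480000\,\eta^2)^n\le\PP(z\in\mathcal U)\,e^{480000\,d}.\qedhere
\]
\end{proof}

From now on $\eta$ is fixed. For $z\in\mathcal U$, the function $R_z$ has a unique critical point $r(z)$ in $J$. It is smooth in $z$ by the implicit function theorem.

\subsection{The Hessian}\label{sec:hessian}
Take $u=e_1$, so that $z^T$ is the first row of $\Gamma$. Let $G$ consist of the other $d-1$ rows, and write points of $\R^d$ as $(r,y)$. Fix $z\in\mathcal U$. Define a vector $a(r)\in\R^{n\ell}$ and a block diagonal matrix $B(r)\succeq0$ by their blocks
\[
a_j(r)=\frac1ne^{-\lambda r^2/2}\Phi_1(r,z_j),\qquad B_j(r)=\frac1ne^{-\lambda r^2/2}\Phi_2(r,z_j).
\]
The last entry of each $a_j$ is positive, so $a\ne0$. Because all $v_i$ have the same norm, $\tr B=sR_z$. Differentiating \eqref{f} at $(r,0)$ gives
\begin{equation}\label{blocks}
\begin{gathered}
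\nabla_yf=Ga,\qquad\partial_r^2f=R_z'',\qquad\partial_r\nabla_yf=Ga',\\
\nabla_y^2f=GBG^T-(\tr B)\,I-\lambda R_z\,I .
\end{gathered}
\end{equation}
We evaluate everything at $r=r(z)$. By \eqref{smalleta}, \eqref{U2}, \eqref{U3} and $d/n=\eta^2$,
\begin{equation}\label{sizes}
d\|a\|^2\le\frac{4b^2\eta^2}p,\quad d\|a'\|^2\le11pb^2\eta^2,\quad d\|B\|^2\le6b^2\eta^2,\quad d\|B\|_{\op}\le b\eta .
\end{equation}
For the last bound we used $\|B\|_{\op}\le sL/n$, which follows from $\|z_j\|<T$ and $r\le2$.

The point $(r(z),0)$ is critical exactly when $Ga=0$. Conditioning on this event amounts to setting $G=G_0\Pi$, where $G_0$ is standard Gaussian and $\Pi$ is the orthogonal projection onto $a^\perp$.

\begin{lemma}\label{hess}
Let $d$ be large, $z\in\mathcal U$ and $G=G_0\Pi$. With probability at least $\frac12$,
\begin{equation}\label{good}
\nabla^2f\big(r(z)u\big)\prec-\frac\lambda4I\qquad\text{and}\qquad\max_{i,j}\|\Gamma_jv_i\|^2<2sd .
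\end{equation}
The required size of $d$ does not depend on $z$.
\end{lemma}
\begin{proof}
Passing from $B$ to $\Pi B\Pi$ increases neither the trace nor the two norms. By Lemma~\ref{quadform} and \eqref{sizes}, with probability $1-o(1)$,
\[
GBG^T-(\tr B)I\preceq(8\sqrt6+16)\,b\eta\,I\preceq\frac\lambda5I .
\]
Since $R_z>\frac12$, it follows that $\nabla_y^2f\preceq-\frac3{10}\lambda I$.

For a fixed vector $w$, we have $\|Gw\|^2\le\frac32d\|w\|^2$ outside an event of probability exponentially small in $d$. Apply this to $a'$ and to the $nm$ vectors that have $v_i$ in block $j$ and zeros elsewhere. There are only linearly many in $d$, so with probability $1-o(1)$,
\[
\|Ga'\|\le\sqrt{16.5\,p}\;b\eta\le\frac{\sqrt p\,\lambda}{40},\qquad\|\Gamma_jv_i\|^2\le sT^2+\frac32sd<2sd .
\]
By \eqref{blocks} and \eqref{U1}, the Hessian form at a nonzero vector $(t,y)$ is then at most
\[
-p\lambda t^2+\frac\lambda{40}\big(pt^2+\|y\|^2\big)-\frac3{10}\lambda\|y\|^2<-\frac\lambda4\big(t^2+\|y\|^2\big).
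\]
All the probability bounds are uniform in $z$.
\end{proof}

\subsection{The Expected Number of Modes}\label{sec:final}
Define $\Psi(z)=R_z(r(z))$ on $\mathcal U$. Since $R_z'(r(z))=0$, we have $\nabla\Psi(z)=r(z)\,a\ne0$. Consider the function
\[
F(u)=\Psi(\Gamma^Tu)=\max_{r\in J}f(ru)
\]
on the open subset of $S^{d-1}$ where $\Gamma^Tu\in\mathcal U$. A point $u$ is critical for $F$ exactly when $r(\Gamma^Tu)\,u$ is critical for $f$.

Let $\mathcal O$ be the set of pairs $(u,\Gamma)$ such that $z=\Gamma^Tu\in\mathcal U$ and \eqref{good} holds. It is open and invariant under simultaneous rotation of $u$ and $\Gamma$. Let $\mathcal N$ be the number of critical points $u$ of $F$ with $(u,\Gamma)\in\mathcal O$.

At such a point $\nabla f$ vanishes. The spherical Hessian of $F$ is therefore the pullback of $\nabla^2f$ under the map $u\mapsto r(\Gamma^Tu)\,u$. The differential of this map sends a tangent vector $w$ to $rw$ plus a multiple of $u$. Hence $\nabla^2F(u)\preceq-\frac\lambda4r^2I$. Using \eqref{smalleta}, \eqref{sizes} and $r\ge\frac12$, we get
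\[
\frac{|\det\nabla^2F(u)|}{(2\pi\|\nabla\Psi(z)\|^2)^{(d-1)/2}}\ge\Big(\frac{\lambda r}{4\sqrt{2\pi}\,\|a\|}\Big)^{d-1}\ge\Big(\frac{95\sqrt{pd}}{8\sqrt{2\pi}}\Big)^{d-1}\ge(pd)^{(d-1)/2}.
\]
The unit ball contains a cube of side $2/\sqrt d$, so the area of the sphere satisfies $|S^{d-1}|\,d^{(d-1)/2}\ge1$. We now combine the Kac--Rice bound of Lemma~\ref{KR} with Lemmas~\ref{probU} and~\ref{hess}. By \eqref{choicep}, for large $d$,
\[
\E\,\mathcal N\ge\frac14\,e^{-480000\,d}\,p^{(d-1)/2}\ge e^{Ad}.
\]

Choose a realization of $\Gamma$ with $\mathcal N\ge e^{Ad}$. Different directions $u$ give different modes of $f$. Set
\[
\mu_{ji}=\frac{\Gamma_jv_i}{\sqrt{s+\lambda}},\qquad q(x)\propto f\Big(\frac x{\sqrt{s+\lambda}}\Big).
\]
This mixture has the form \eqref{lse}, with $nm=Cd$ components where $C=m/\eta^2$. By \eqref{good}, $\|\mu_{ji}\|^2<2d$. At each counted mode, $\nabla^2\log f=\nabla^2f/f\preceq-\frac\lambda8I$. So the corresponding mode of $q$ is $\gamma$-sharp with $\gamma=\lambda/(8(s+\lambda))$, which does not depend on $d$. Finally, by \eqref{U1} and \eqref{smalleta}, its posterior weights satisfy
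\[
\pi_{ji}=\frac{e^{r\la v_i,z_j\ra-(s+\lambda)r^2/2}}{nm\,R_z(r)}\le\frac{2L}{nm}\le\frac1{4d}.
\]
This completes the proof of Lemma~\ref{key}, and with it the proof of Theorem~\ref{main}.\qed

\appendix

\section{A Kac--Rice Lower Bound}
The random function $F$ of Section~\ref{sec:final} is not Gaussian, so we prove the form of the Kac--Rice formula that we use.

\begin{lemma}\label{KR}
Let $\Psi$ be smooth on an open set $\mathcal U\subset\R^N$, with $\nabla\Psi\ne0$ everywhere. Let $\Gamma$ be a $d\times N$ standard Gaussian matrix, and put $F(u)=\Psi(\Gamma^Tu)$. Let $\mathcal O$ be an open set of pairs $(u,\Gamma)$ with $u\in S^{d-1}$ and $\Gamma^Tu\in\mathcal U$, invariant under $(u,\Gamma)\mapsto(Ou,O\Gamma)$ for orthogonal $O$. Then
\[
\E\,\#\{u:(u,\Gamma)\in\mathcal O,\ \nabla F(u)=0\}\ge|S^{d-1}|\;\E^0\bigg[\frac{|\det\nabla^2F(e_1)|\,\mathbf 1_{\mathcal O}(e_1,\Gamma)}{(2\pi\|\nabla\Psi(z)\|^2)^{(d-1)/2}}\bigg].
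\]
Derivatives of $F$ are taken on the sphere. Under $\E^0$, the first row $z^T$ of $\Gamma$ is standard normal, and the other rows are independent standard normal vectors projected onto $\nabla\Psi(z)^\perp$. The integrand is zero when $z\notin\mathcal U$.
\end{lemma}
\begin{proof}
We may delete from $\mathcal O$ the pairs at which $\nabla^2F(u)$ is singular, since this leaves the right side unchanged. Let $0\le\chi\le1$ be continuous with compact support in $\mathcal O$. Let $\delta_\epsilon$ be the uniform probability density on the $\epsilon$-ball in dimension $d-1$, and put
\[
N_\epsilon(\Gamma)=\int_{S^{d-1}}\chi(u,\Gamma)\,|\det\nabla^2F(u)|\,\delta_\epsilon(\nabla F(u))\,du .
\]

Express $\nabla F$ in local orthonormal frames. At a zero of $\nabla F$, its differential is $\nabla^2F$. By compactness, the zeros in $\operatorname{supp}\chi$ are covered by finitely many product neighborhoods on which $u\mapsto\nabla F(u)$ is injective, with Jacobian at least $\frac12|\det\nabla^2F|$. For small $\epsilon$, these neighborhoods contain every point of $\operatorname{supp}\chi$ with $\|\nabla F\|\le\epsilon$. A change of variables shows that $N_\epsilon$ is bounded uniformly in $\Gamma$ and small $\epsilon$, and that it converges to $\sum_{u:\nabla F(u)=0}\chi(u,\Gamma)$. The expected number of critical points is therefore at least $\lim_{\epsilon\to0}\E N_\epsilon$.

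Now fix $u$ and rotate it to $e_1$. Write $G$ for the last $d-1$ rows of $\Gamma$ and $\Pi$ for the projection onto $\nabla\Psi(z)^\perp$. Given $z$, the gradient $\nabla F(e_1)=G\,\nabla\Psi(z)$ is centered normal with covariance $\|\nabla\Psi(z)\|^2I$, and it is independent of $G\Pi$. So the conditional expectation of the integrand of $N_\epsilon$, given $z$ and $G\Pi$, converges to
\[
(2\pi\|\nabla\Psi(z)\|^2)^{-(d-1)/2}\,\chi\,|\det\nabla^2F|,
\]
evaluated with $G\Pi$ in place of $G$. Apply Fubini's theorem and Fatou's lemma, and then let $\chi$ increase to $\mathbf 1_{\mathcal O}$. By rotation invariance, the resulting expectation is the same for every $u$.
\end{proof}

\section{Gaussian Quadratic Forms}
\begin{lemma}\label{quadform}
Let $B\succeq0$ be a fixed $N\times N$ matrix and let $G_0$ be a $(d-1)\times N$ standard Gaussian matrix. With probability at least $1-2(9e^{-4})^d$,
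\[
\|G_0BG_0^T-(\tr B)I\|_{\op}\le8\sqrt d\,\|B\|+16\,d\,\|B\|_{\op}.
\]
\end{lemma}
\begin{proof}
By \cite[Lemma 1]{LM00}, for every $t>0$,
\[
\PP\big(|Z^TBZ-\tr B|>2\sqrt t\,\|B\|+2t\,\|B\|_{\op}\big)\le2e^{-t}.
\]
Take a $\frac14$-net of the unit sphere of $\R^{d-1}$ with at most $9^d$ points. Apply the inequality with $t=4d$ to $Z=G_0^Tw$, for each $w$ in the net. The claim follows from a union bound, because the operator norm of a symmetric matrix $S$ is at most twice the maximum of $|w^TSw|$ over the net.
\end{proof}

\end{document}
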